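\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Edge-preserving Maps of the Graphs of Irreducible Parabolic Subgroups of Spherical Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an irreducible Artin group of spherical type and rank $n\geq 3$. Let $\C(A)$ be its graph of irreducible parabolic subgroups, the analogue for $A$ of the curve graph. We prove that every edge-preserving map $\theta:\C(A)\rightarrow\C(A)$ is an automorphism. We prove that if $A$ is not of type $A_n$ or $B_n$, then $\theta$ is induced by a composition of an inner automorphism, a symmetry of the Coxeter graph and possibly the inversion of the standard generators. In particular, the analogue of Ivanov's theorem holds in types $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$.
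\end{abstract}

{\small Key words: Artin groups, parabolic subgroups, edge-preserving maps, curve graphs}

\section{Introduction}

Let $\Gamma$ be a connected Coxeter graph whose Coxeter group $W$ is finite. Let $A$ be its Artin group, $S$ the set of standard generators and $n=|S|$. A parabolic subgroup of $A$ is a conjugate of a subgroup $A_J=\langle J\rangle$ with $J\subseteq S$. Its rank is $|J|$, and it is irreducible if $J$ spans a connected subgraph of $\Gamma$. The center of an irreducible parabolic subgroup $P$ has a unique generator $z_P$ that is conjugate to a product of standard generators. The vertices of the graph $\C(A)$ are the proper irreducible parabolic subgroups, and two distinct vertices $P,Q$ are adjacent when $z_P$ and $z_Q$ commute. Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest introduced this graph in \cite{CGGW} as a curve graph for $A$. It has no edges when $n\leq 2$.

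A map between graphs is edge-preserving if the images of adjacent vertices are adjacent. Such a map is not assumed to be injective, even locally. Let $\Aut^*(A)$ be the group generated by the inner automorphisms of $A$, the symmetries of $\Gamma$, and the inversion, which sends each $s\in S$ to $s^{-1}$. This group acts on $\C(A)$ and plays the role of the extended mapping class group. We prove two theorems.

\begin{theorem}\label{A}
Let $A$ be of type $D_n$ with $n\geq4$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$. If $\theta:\C(A)\rightarrow\C(A)$ is an edge-preserving map, then there is a unique $\varphi\in\Aut^*(A)$ such that $\theta(P)=\varphi(P)$ for every vertex $P$.
\end{theorem}

\begin{theorem}\label{B}
Let $A$ be any irreducible Artin group of spherical type and rank $n\geq3$. Every edge-preserving map $\C(A)\rightarrow\C(A)$ is an automorphism. In types $A_n$ and $B_n$, $\Aut(\C(A))$ is the extended mapping class group of the sphere with $n+2$ punctures. In the other types it is $(A/Z(A))\rtimes O$, where $O=S_3\times\Z_2$ for $D_4$, $O=\Z_2\times\Z_2$ for $F_4$ and for $D_n$ with $n\geq6$ even, and $O=\Z_2$ otherwise.
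\end{theorem}

For surfaces, results of this kind began with Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L}, who showed that, with a few exceptions, automorphisms of curve graphs come from homeomorphisms. The hypothesis was weakened to superinjectivity by Irmak \cite{Ir1} and to local injectivity by Shackleton \cite{Sh}. Edge-preserving maps were treated by Hern\'andez \cite{H} in genus at least three, and by Irmak in genus at least two \cite{Ir2} and in genus zero and one \cite{Ir3}.

In types $A_n$, $B_n$ and $D_4$ the graph $\C(A)$ is the curve graph of a surface, and these cases of our theorems follow from \cite{Ir3}. In the remaining types, as far as we know, even the automorphism group of $\C(A)$ had not been determined. Surfaces have also been used to compute the automorphisms of the groups of types $B_n$ and $D_n$ \cite{CC,CP,PS2}. Paris and Soroko point out in \cite{PS1} that those methods are not available for the exceptional types.

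We follow the plan of Irmak \cite{Ir2}. An edge-preserving map is injective on complete subgraphs, so it preserves those of the largest size, which for a surface are the pants decompositions. Irmak deduces from this that the map preserves adjacency within a pants decomposition, and then intersection number one. She identifies the map on a finite configuration, and spreads the conclusion along generators of the group as in \cite{AL,IrP}. We carry out the first step for $\C(A)$ in Section 2, using trees like the adjacency graphs of \cite{BM,Sh}. On a surface the finite configuration is recognized from its regular neighborhood. In Section 3 we use the Lawrence--Krammer representation \cite{Kr,CW,D} for this purpose. Sections 4, 5 and 6 prove that the analogue of intersection number one is preserved. Pentagons are important there, as they are in \cite{K,L}.

\section{Edge-preserving Maps and Complete Subgraphs}

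From now on $n\geq3$ and $\theta:\C(A)\rightarrow\C(A)$ is an edge-preserving map. We write $g*x=gxg^{-1}$.

Let $A^+$ be the monoid generated by $S$, and write $x\preccurlyeq y$ if $x^{-1}y\in A^+$. This is a lattice order on $A$, invariant under left multiplication \cite{BS,De}. Let $\Delta_J$ be the least common multiple of $J\subseteq S$, and let $\Delta=\Delta_S$. The length of an element is its exponent sum. We call a subset of $A$ \emph{bounded} if it lies in $\Delta^{-k}A^+$ for some $k$. Since $\Delta$ normalizes $A^+$, finite products and conjugates of bounded sets are bounded. We use three known facts.

\begin{enumerate}
\item[(P1)] Two distinct vertices are adjacent if and only if one contains the other, or they intersect trivially and commute elementwise. This holds if and only if some nonzero powers of $z_P$ and $z_Q$ commute \cite{CGGW}.
\item[(P2)] Each $g\in A$ lies in a smallest parabolic subgroup, its closure. The nonzero powers of $g$ have the same closure as $g$. The closure of an element of $A^+$ is generated by the letters occurring in it \cite{CGGW}. So every nontrivial central element of an irreducible parabolic subgroup $P$ has closure $P$.
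\item[(P3)] If $J,K\subseteq S$ and $g*J\subseteq A_K$, then $g*J$ is conjugate in $A_K$ to a subset of $K$ \cite{G2}. So the vertices properly contained in a vertex $P$ span $\C(P)$.
\end{enumerate}

An \emph{atom} is a conjugate of a standard generator. We identify it with the vertex that it generates. A \emph{frame} is a set $g*S$, with the Coxeter graph carried over from $S$. Two distinct members of a frame form a \emph{standard pair}, whose \emph{label} is the order of their product in $W$. Following \cite{CD}, a \emph{tube} of a frame is a proper connected subset of it. We also identify a tube with the vertex that it generates. By (P1), two tubes are adjacent exactly when they are nested, or are disjoint and not joined by an edge of the Coxeter graph. A \emph{clique} is the vertex set of a complete subgraph. Its link $\Lk$ is spanned by the vertices adjacent to all of its members.

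\begin{lemma}\label{bounded}
A bounded submonoid $M$ of $A$ is conjugate into $A^+$.
\end{lemma}

\begin{proof}
The meets of the nonempty finite subsets of $M$ have lengths bounded below. If $y$ is one of least length, then $y$ is the meet of all of $M$. For $g\in M$, the element $gy$ is the meet of $gM\subseteq M$. Hence $y\preccurlyeq gy$, that is, $y^{-1}gy\in A^+$.
\end{proof}

The next lemma is known, see \cite{CGGW,Ra}. We include a short proof.

\begin{lemma}\label{clique}
The members of a finite clique are tubes of a single frame.
\end{lemma}

\begin{proof}
Their central elements $z_P$ commute, and each generates a bounded monoid. By Lemma \ref{bounded}, after one conjugation all of them lie in $A^+$. Then each $P$ is generated by a subset of $S$, by (P2).
\end{proof}

A clique $\sigma$ determines a tree with vertex set $\sigma\cup\{A\}$. Each $P\in\sigma$ is joined to the smallest member that properly contains it, by an edge which we also call $P$. The \emph{weight} of a vertex is its rank minus the sum of the ranks of its children. By Lemma \ref{clique} the weights are positive, and their sum is $n$. Deleting $P$ from $\sigma$ contracts the edge $P$ and adds the weights of its endpoints. This gives:
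\begin{equation}\label{weight}
\begin{gathered}
\text{if $R\in\Lk(\sigma)$, then the smallest member of $\sigma\cup\{A\}$}\\
\text{containing $R$ has weight at least two.}
\end{gathered}
\end{equation}
In particular, the link of a vertex $P$ of rank $n-1$ is $\C(P)$.

A clique has at most $n-1$ members. We call it \emph{full} if it has $n-1$ members, or equivalently if all weights are one. Since $\theta$ is injective on cliques, it sends full cliques to full cliques. Two members of a full clique are \emph{contiguous} if their edges share a vertex. An edge $P$ has an endpoint of valence one exactly when $P$ has rank $1$ or $n-1$. We call the vertices of these two ranks \emph{ends}. A full clique is \emph{good} if it consists of tubes of a frame, each of which has at most two neighbors outside itself in the Coxeter graph. When $\Gamma$ is a path, all full cliques are good.

\begin{lemma}\label{adj}
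Let $\sigma$ be a good full clique. If $P,Q$ are contiguous in $\sigma$, then $\theta(P),\theta(Q)$ are contiguous in $\theta(\sigma)$.
\end{lemma}

\begin{proof}
The tree of $\sigma_0=\sigma\setminus\{P,Q\}$ has a vertex $K$ of weight three. Consider the three generators of $K$ that lie in none of its children. Join two of them if they are neighbors in the Coxeter graph, or are both neighbors of one child of $K$. Since $\Gamma$ is a tree and $\sigma$ is good, we get a path $u,v,w$. Enlarge each of
\[
\{u\},\quad\{w\},\quad\{v,w\},\quad\{v\},\quad\{u,v\}
\]
by the children of $K$ that neighbor it. The five resulting tubes form a cycle in $\Lk(\sigma_0)$. So $\Lk(\theta(\sigma_0))$ contains a closed walk of odd length.

If $\theta(P),\theta(Q)$ were not contiguous, the tree of $\theta(\sigma_0)$ would have two vertices of weight two, and all others of weight one. By (\ref{weight}), each vertex of the link would be assigned to one of these two. Adjacent vertices could not be assigned to the same one, as its weight would then be at least three. The link would be bipartite, a contradiction.
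\end{proof}

\begin{coroll}\label{ends}
If an end $P$ belongs to a good full clique, then $\theta(P)$ is an end.
\end{coroll}

\begin{proof}
A member of a full clique is an end if and only if the other members are connected under contiguity. Apply Lemma \ref{adj}.
\end{proof}

A \emph{pentagon} is a cycle of length five. Two neighbors $u,u'$ of a vertex $w$ are \emph{linked at $w$} if $u,w,u'$ are consecutive in a pentagon. An edge-preserving map into a graph without triangles sends pentagons to pentagons, and so it sends linked vertices to linked vertices. In particular, linked vertices have distinct images.

We will need the following surface models. Let $S_{g,p}$ be the surface of genus $g$ with $p$ punctures, and let $\C(S_{g,p})$ be its curve graph.

In type $A_n$ we have $\C(A)=\C(S_{0,n+2})$, where one puncture $\infty$ stands for the boundary of the disk \cite{CGGW}. The group of type $B_n$ is the group of braids that fix one more puncture $0$, and it has the same graph \cite{CCi}.

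In type $D_4$, the quotient $A/Z(A)$ is the pure mapping class group of $S_{1,3}$, see \cite{So}. The generators become the Dehn twists about three disjoint nonseparating curves and a curve meeting each of them once. By the chain relations, $z_P^2$ is the twist about a curve enclosing three punctures if $P$ has rank two, and $z_P$ is the twist about a curve enclosing two punctures if $P$ has rank three. Every curve arises from a vertex in this way. Nontrivial central elements have nonzero length, so (P1) and (P2) show that this is an isomorphism $\C(A)\cong\C(S_{1,3})$. Atoms correspond to nonseparating curves, and standard pairs with label $3$ correspond to curves that meet once.

\begin{theorem}[Irmak \cite{Ir3}]\label{Irmak}
Every edge-preserving self-map of $\C(S_{0,p})$ with $p\geq5$, or of $\C(S_{1,3})$, is induced by a homeomorphism, which is unique up to isotopy.
\end{theorem}

\section{Maps that Preserve Standard Pairs}

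In this section $A$ has one of the types in Theorem \ref{A}. We show that a frame is recognized by its pairs, and we reduce Theorem \ref{A} to a statement about standard pairs. Write $S=\{s_1,\dots,s_n\}$, and let $m_{ij}$ be the label of $\{s_i,s_j\}$.

\begin{lemma}\label{frame}
Let $y_1,\dots,y_n$ be atoms such that $\{y_i,y_j\}$ is a standard pair with label $m_{ij}$ whenever $i\neq j$. Then $\{y_1,\dots,y_n\}$ is a frame.
\end{lemma}

\begin{proof}
It suffices to show that the monoid $M$ generated by the $y_i$ is bounded. Indeed, by Lemma \ref{bounded} one conjugation then takes them to $n$ distinct elements of $A^+$ of length one.

{\bf Case (i):} Suppose $A$ has type $D$ or $E$. We recall the Lawrence--Krammer representation from \cite{CW}. Let $\F=\mathbb{Q}(r,t)$, and let $V$ be the $\F$-vector space with a basis $x_\beta$ indexed by the positive roots. Let $\alpha_1,\dots,\alpha_n$ be the simple roots. Then
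\[
s_kx_\beta=t\,T_{k,\beta}\,x_{\alpha_k}+
\begin{cases}
0&\text{if }\beta=\alpha_k,\\
r\,x_{\beta-\alpha_k}&\text{if }(\alpha_k,\beta)=1,\\
x_\beta&\text{if }(\alpha_k,\beta)=0,\\
(1-r^2)x_\beta+r\,x_{\beta+\alpha_k}&\text{if }(\alpha_k,\beta)=-1.
\end{cases}
\]
Here $T_{k,\beta}\in\Z[r]$ is divisible by $r^2-1$ unless $\beta=\alpha_k$. Also $T_{k,\alpha_k}=r^4$, $T_{k,\alpha_l}=0$ for $l\neq k$, and $T_{k,\alpha_k+\alpha_l}=r^5-r^3$. The element $e_k=(s_k-1)(s_k+r^2)$ maps $V$ onto $\F x_{\alpha_k}$, and $\det s_k$ is $\pm t$ times a power of $r$. Finally, the proof of faithfulness in \cite[Section 4]{CW} shows that an element of $A^+$ whose matrix vanishes at $t=0$ lies in $\Delta A^+$.

Claim 1: $V$ is absolutely irreducible. A subset of $A$ is bounded if the $t$-adic valuations of its matrix entries are bounded below.

Proof of Claim 1: At $r=1$ the matrices are monomial and permute the coordinate lines transitively, and $s_k^2-1$ is a nonzero multiple of a coordinate projection. So the group spans the whole matrix algebra at $r=1$, and therefore also over $\F$. It follows that $\Delta^2$ acts by a scalar. The length of $\Delta^2$ is $2\dim V$, so this scalar has valuation $2$. Now write $g=\Delta^{-p}h$ with $h\in A^+\setminus\Delta A^+$. If $p>0$ and the entries of $g$ have valuation at least $-C$, then those of $h$ have valuation at least $p-1-C$. Some entry of $h$ has valuation zero, so $p\leq C+1$.

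Let $V'$ be the space $V$ with $s_i$ acting as $y_i$. By Claim 1, Case (i) follows from the next claim. (Compare the treatment of this representation in \cite{CGW}.)

Claim 2: $V'$ is isomorphic to $V$.

Proof of Claim 2: For $i\neq j$, let $V_{ij}$ be spanned by the $x_\beta$ with $\beta\in\Z\alpha_i+\Z\alpha_j$. It is invariant under $\langle s_i,s_j\rangle$, and the matrices on it depend only on $m_{ij}$. The hypothesis therefore gives an embedding $V_{ij}\rightarrow V'$ of $\langle s_i,s_j\rangle$-modules. It sends $x_{\alpha_i}$ into the line $e_iV'$. We rescale these embeddings so that the image $x_i'$ of $x_{\alpha_i}$ does not depend on $j$. This can be done for the pairs with label $3$ because $\Gamma$ is a tree, and then for the others because their $V_{ij}$ is a sum of two invariant lines. Put $v_i=(x_{\alpha_i},x'_i)\in V\oplus V'$. Let $N_{ij}\subset V\oplus V'$ be the graph of the embedding of $V_{ij}$.

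By induction on the height of $\beta$, we construct $v_\beta\in V\oplus V'$ with first component $x_\beta$ such that, for every $k$,
\begin{enumerate}
\item[(a)] $s_kv_\beta-v_\beta\in\F v_k$ if $(\alpha_k,\beta)=0$;
\item[(b)] $s_kv_\beta-r\,v_{\beta-\alpha_k}\in\F v_k$ if $(\alpha_k,\beta)=1$;
\item[(c)] $e_kv_\beta\in\F v_k$.
\end{enumerate}
The vectors $x_\beta$ satisfy the same conditions in $V$. We take $v_{\alpha_i}=v_i$, and the conditions hold because $N_{ik}\cong V_{ik}$. If $\beta$ is not simple, choose $j$ with $(\alpha_j,\beta)=1$. Let $v_\beta$ be the unique vector with first component $x_\beta$ that satisfies (b) for $k=j$.

Fix $i\neq j$, and let $\Omega$ be the set of positive roots in the $\langle s_i,s_j\rangle$-orbit of $\beta$. We will find an $\langle s_i,s_j\rangle$-submodule $N$ of $V\oplus V'$ that projects injectively to $V$, contains $N_{ij}$, and contains $v_{\beta'}$ for all $\beta'\in\Omega$ lower than $\beta$. Then $v_\beta\in N$, and (a), (b), (c) hold for $k=i,j$ because they hold in $V$.

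If $\beta=\alpha_i+\alpha_j$, take $N=N_{ij}$. Otherwise, let $\gamma$ be the lowest root of $\Omega$, and let $N$ be generated by $N_{ij}$ and $v_\gamma$. By (b), $N$ contains the required vectors, and its projection contains $V_{ij}$ and $x_{\beta'}$ for all $\beta'\in\Omega$. So it is enough to show that $\dim N/N_{ij}\leq|\Omega|$. The class $u$ of $v_\gamma$ in $N/N_{ij}$ is killed by $e_i$ and $e_j$, and it is fixed by each of $s_i,s_j$ whose root is orthogonal to $\gamma$. This gives the bound when $m_{ij}=2$. When $m_{ij}=3$ we have $|\Omega|=3$ and $\{i,j\}=\{k,l\}$, with $(\alpha_k,\gamma)=0$ and $(\alpha_l,\gamma)=-1$. Since $s_ku=u$, the braid relation gives
\[
e_ks_lu=e_ks_ls_ku=s_ls_ke_lu=0,\qquad s_ls_ks_lu=s_ks_lu.
\]
Hence $u,s_lu,s_ks_lu$ span $N/N_{ij}$. This completes the induction.

The span of the $v_\beta$ is $A$-invariant; when $(\alpha_k,\beta)=-1$, use (b) and (c) for $\beta+\alpha_k$. It is the graph of a nonzero homomorphism $V\rightarrow V'$, which is an isomorphism by Claim 1.

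{\bf Case (ii):} Suppose $A$ has type $F_4$, $H_3$ or $H_4$. Let $\hat A$ have type $E_6$, $D_6$ or $E_8$ respectively. There is an embedding $\iota:A\rightarrow\hat A$ that sends each $s\in S$ to the product of a set $\hat s$ of one or two commuting standard generators. It sends $\Delta$ to the corresponding element of $\hat A$, and $\iota^{-1}(\hat A^+)=A^+$, see \cite{Cr,G1}. The sets $\hat s$ partition the generators of $\hat A$. Over an edge of $\Gamma$ with label $3$, $4$ or $5$, the Coxeter graph of $\hat A$ is a perfect matching, a path with three vertices, or a path with four vertices respectively.

For an atom $y=g*s$, put $\hat y=\iota(g)*\hat s$. By (P2) and (P3) this is the set of atoms in the closure of $\iota(y)$, so it depends only on $y$. By hypothesis, the sets $\hat y_i$ are disjoint and any two members of their union form a standard pair. The pairs with label $3$ have the pattern just described over each edge of $\Gamma$, so they form a graph isomorphic to the Coxeter graph of $\hat A$. By Case (i), $\bigcup\hat y_i$ is a frame of $\hat A$. Hence $\iota(M)$ is bounded, and so is $M$.
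\end{proof}

We also use the Burau representation, with its Hermitian form as in \cite{Sq}. Let $\R[q^{\pm1}]$ have the involution $\bar q=q^{-1}$, and put $\delta=q+q^{-1}$. On the free module with basis $\{\alpha_s: s\in S\}$, set $\langle\alpha_s,\alpha_s\rangle=\delta$ and $\langle\alpha_s,\alpha_t\rangle=-\lambda_{st}$, where $\lambda_{st}=2\cos(\pi/m_{st})$. The formula
\[
s(v)=v-q\langle v,\alpha_s\rangle\alpha_s
\]
defines a unitary action of $A$. An atom $x=g*s$ has a vector $v_x=g\alpha_s$. It is a primitive vector of norm $\delta$ in the $(-q^2)$-eigenline of $x$, so it is well defined up to a factor $\pm q^k$. Adjacent atoms have orthogonal vectors by Lemma \ref{clique}.

\begin{lemma}\label{twist}
Let $s,t,t'$ be distinct members of a frame, with $t$ and $t'$ neighbors of $s$ in the Coxeter graph. If $s^k*t$ and $s^l*t'$ are adjacent, then $k=l$.
\end{lemma}

\begin{proof}
We may assume that the frame is $S$ and that $l=0$. We have
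\[
s^k\alpha_t=\alpha_t+q\lambda_{st}\,\frac{1-(-q^2)^k}{1+q^2}\,\alpha_s,
\]
which is orthogonal to $\alpha_{t'}$ only when $k=0$.
\end{proof}

Next we recall the classical picture in rank two. Let $\{s,t\}$ be a standard pair with label $m\geq3$, and let $Q=\langle s,t\rangle$. Let $s,t$ act on $\R^2$ by
\begin{equation}\label{hecke}
\begin{pmatrix}1&-\lambda_{st}\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\ \lambda_{st}&1\end{pmatrix}.
\end{equation}
This identifies $Q/Z(Q)$ with a subgroup of index at most two in the Hecke triangle group $(2,m,\infty)$. Give the atoms $g*s$ and $g*t$ of $Q$ the vectors $\pm g(1,0)$ and $\pm g(0,1)$. The atoms of $Q$ become the vertices of a tessellation of the hyperbolic plane by ideal $m$-gons, and the standard pairs become its edges. The determinant of the vectors of two distinct atoms has absolute value at least $1$, with equality exactly for standard pairs. It is an integer when $m=3$.

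In this tessellation the neighbors of $s$ are the atoms $s^k*t$, and the only cycles of length at most $m$ are the polygons. Two polygons contain the edge $\{s,t\}$. We write $\Pi(s,t)$ for the one through $t,s,s*t$. The other is $\Pi(t,s)$, and it passes through $t,s,s^{-1}*t$. Note that $\Pi(s*t,s)=\Pi(s,t)$.

\begin{theorem}\label{spread}
Suppose that $\theta$ sends atoms to atoms, and sends each standard pair with label $m\geq3$ to a standard pair with label $m$. In type $F_4$, suppose also that $\theta$ is injective on the atoms of each vertex of type $B_2$. Then $\theta$ is induced by a unique element of $\Aut^*(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{clique}, $\theta$ also preserves the standard pairs with label $2$. By Lemma \ref{frame}, it maps each frame onto a frame, respecting the Coxeter graphs.

Claim 1: If $J$ is a tube of a frame $\Sigma$ and $J'$ is the corresponding tube of $\theta(\Sigma)$, then $\theta$ sends the vertex $J$ to $J'$.

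Proof of Claim 1: This is clear in rank one. For rank $k\geq2$ we use downward induction. Choose connected sets $J=J_k\subset J_{k+1}\subset\dots\subset J_n=\Sigma$ with $|J_i|=i$. Let $P$ be the image of the vertex $J$. It is adjacent to each generator of $J'$, so $z_P$ centralizes $J'$. If $P\neq J'$, then $P$ lies in the link of $\{J'_k,\dots,J'_{n-1}\}$, and (\ref{weight}) gives $P\subsetneq J'$. Then $z_P$ is central in $J'$ but has closure $P$, contrary to (P2).

So, for a standard pair $\{s,t\}$ with label $m\geq3$, $\theta$ maps the vertices and edges of the tessellation of $\langle s,t\rangle$ to those of $\langle\theta(s),\theta(t)\rangle$. It maps polygons onto polygons. For $m=4$ this follows from injectivity, and for odd $m$ it holds because a closed walk of odd length contains a cycle. Put $\eps(s,t)=1$ if $\Pi(s,t)$ goes to $\Pi(\theta(s),\theta(t))$, and $\eps(s,t)=-1$ otherwise. Then
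\[
\theta(s*t)=\theta(s)^{\eps(s,t)}*\theta(t),\qquad \eps(s*t,s)=\eps(s,t).
\]
If $t,t'$ are two neighbors of $s$ in a frame $\Sigma$, then $s*t$ and $s*t'$ are adjacent, and Lemma \ref{twist} gives $\eps(s,t)=\eps(s,t')$. Therefore
\begin{equation}\label{step}
\theta(s*v)=\theta(s)^{\eps(s,t)}*\theta(v)\quad\text{for all }v\in\Sigma.
\end{equation}

Claim 2: $\eps(s,t)=\eps(t,s)$.

Proof of Claim 2: Let $\eps=\eps(s,t)$. Let $g_k=sts\cdots$ and $g'_k=\theta(s)^\eps\theta(t)^\eps\theta(s)^\eps\cdots$, each with $k$ factors. Then $g_{k+1}=u_kg_k$, where $u_{-1}=t$, $u_0=s$, $u_1=s*t,\dots$ are the consecutive vertices of $\Pi(s,t)$. The frame $g_k*\Sigma$ contains $u_k$ and $u_{k-1}$, and $\eps(u_k,u_{k-1})=\eps$. By (\ref{step}) and induction, $\theta(g_k*v)=g_k'*\theta(v)$ for $v\in\Sigma$. Now $g'_m=D^\eps$, where $D=\theta(s)\theta(t)\cdots$ has $m$ factors. The element $g_m$ does not change when $s$ and $t$ are exchanged. So if $\eps(t,s)=-\eps$, then $D^2$ commutes with the frame $\theta(\Sigma)$ and is central in $A$. This contradicts (P2), as $n\geq3$.

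Since $\Gamma$ is connected, the sign is constant on each frame. It is the same on $\Sigma$ and on $s*\Sigma$ for $s\in\Sigma$. Any two frames are connected by such moves and their inverses, because $S$ generates $A$. So there is a single sign $\eps$.

Let $\varphi\in\Aut^*(A)$ send each $s\in S$ to $\theta(s)^\eps$. Using (\ref{step}) and induction on the word length of $g$, we get $\theta(g*s)=\varphi(g)*\theta(s)$ for all $g\in A$ and $s\in S$. So $\theta$ and $\varphi$ agree on the vertices of rank one, and by Claim 1 they agree on all vertices.

An element of $\Aut^*(A)$ that fixes each $\langle s\rangle$, $s\in S$, is the identity or the inversion. The inversion sends $\langle s*t\rangle$ to $\langle s^{-1}*t\rangle$, which is a different vertex when $s,t$ are neighbors. This proves uniqueness.
\end{proof}

\section{Edge-preserving Maps in Types $D$ and $E$}

In this section $A$ has type $D_n$ or $E_n$. All atoms are then conjugate, and so are all standard pairs with label $3$. If $D$ is a parabolic subgroup of type $D_4$, we call the three outer members of a frame of $D$ a \emph{claw} of $D$.

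\begin{lemma}\label{claw}
Suppose $n\geq5$, and let $\{x_1,x_2,x_3\}$ be a claw of $D$. Then, after renumbering, one of the following holds.

(i) Each $\theta(x_i)$ is an atom, $\theta(D)$ has type $D_4$, and $\theta(\C(D))\subseteq\C(\theta(D))$.

(ii) $\theta(x_1)$ has type $D_{n-1}$, and $\theta(x_2),\theta(x_3)$ are atoms which form two arms of length one in a frame of $\theta(x_1)$.
\end{lemma}

\begin{proof}
Extend the frame of $D$ to a frame of $A$, and choose tubes $D=J_4\subset\dots\subset J_{n-1}$ with $|J_i|=i$. Together with $x_1,x_2,x_3$ they form a full clique $\sigma$. It is good, because each $J_i$ contains an entire arm of $\Gamma$.

The members $x_1,x_2,x_3,D$ are pairwise contiguous. By Lemma \ref{adj}, their images are four edges at one vertex $K$ of the tree of $\theta(\sigma)$. The children of $K$ are the components left when one generator is deleted from a frame of $K$. So there are exactly three, they are the arms of $K$, and the fourth edge is $K$ itself. Consecutive tubes $J_i$ are contiguous, so all the other edges of the tree lie beyond the edge $\theta(D)$. Hence each $\theta(x_i)$ is an end.

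If $K=\theta(x_i)$ for some $i$, we get (ii). If $K=\theta(D)$, then its three arms are atoms, so it has type $D_4$. In this case $K$ is the only vertex of weight greater than one in the tree of $\{\theta(J_4),\dots,\theta(J_{n-1})\}$. Now (\ref{weight}) gives $\theta(\C(D))\subseteq\C(K)$.
\end{proof}

\begin{lemma}\label{noflip}
Alternative (ii) of Lemma \ref{claw} does not occur.
\end{lemma}

\begin{proof}
Suppose that $x$ is an atom and that $K=\theta(x)$ has type $D_{n-1}$. By composing $\theta$ with an inner automorphism, we may take $x$ to be any atom we like. Every claw containing $x$ falls under (ii).

Assume first that $n\geq6$. The Coxeter group of $K$ has roots $\pm e_i\pm e_j$. In any frame of $K$, the two arms of length one map to the reflections in $e_i-e_j$ and $e_i+e_j$ for some $i,j$. These pairs form a perfect matching of the reflections, and a matching has no closed walk of odd length. So we get a contradiction if we find atoms $y_i$, $i\in\Z_5$, such that each $\{x,y_i,y_{i+1}\}$ is a claw.

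{\bf Case (i):} Suppose $A$ has type $E_n$. Number the generators so that $s_1,s_3,s_4,s_5,s_6$ is a path and $s_2$ is a neighbor of $s_4$. Take $x=s_1$. Conjugation by $s_1s_3$ takes $\{s_1,s_2,s_5\}$ to the claw $\{s_3,s_2,s_5\}$, so the former is a claw. The element $g=s_2s_4s_5s_6$ commutes with $s_1$, and $g^2*s_2=s_5$, $g^5*s_2=s_2$. We take $y_i=g^{2i}*s_2$.

{\bf Case (ii):} Suppose $A$ has type $D_n$ with $n\geq6$. Name the generators $x,x',s_2,\dots,s_{n-1}$, where $s_2,\dots,s_{n-1}$ is a path and $x,x'$ are neighbors of $s_2$. Let $D=\langle x,x',s_2,s_3\rangle$. Any two members of a claw of $D$ are exchanged by an element of $D$, namely the element $\Delta$ of the path of three generators that joins them. Let $g_1\in D$ exchange $x$ and $s_3$, and put $v=g_1*x'$. Then $\{x,s_3,v\}$ is a claw of $D$. Let $g_2\in D$ exchange $x$ and $v$, and put $v'=g_2*s_3$. Then $\{x,v,v'\}$ is a claw. The set $\{x,x',s_5\}$ is a claw, since it is conjugate to $\{x,x',s_3\}$ under $\langle s_3,s_4,s_5\rangle$. Its conjugate by $g_2g_1$ is $\{v',x,s_5\}$. We take the $y_i$ to be $x',s_3,v,v',s_5$.

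{\bf Case (iii):} The type $D_5$ remains. With the generators named as in Case (ii), let $T=\langle x,s_2,s_3,s_4\rangle$. The chain $\langle x\rangle\subset\langle x,s_2\rangle\subset\langle x,s_2,s_3\rangle\subset T$ is a good full clique, so $\theta(T)$ is an end. It is adjacent to $K$, so it is an atom of $K$. In the same way, by Lemma \ref{claw}, the images of $s_3$, $s_4$ and $s_3*s_4$ are atoms of $K$.

The link of $x$ in $\C(T)=\C(S_{0,6})$ is a copy of $\C(S_{0,5})$. So is the link of the nonseparating curve $\theta(T)$ in $\C(K)=\C(S_{1,3})$. By Theorem \ref{Irmak}, the map between these links is induced by a homeomorphism. The curves $s_3,s_4,s_3*s_4$ enclose the three pairs in a set of three punctures, and hence so do their images. These images are nonseparating in $S_{1,3}$. So each of the three pairs contains exactly one of the two punctures created by cutting along $\theta(T)$, which is impossible.
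\end{proof}

\begin{theorem}\label{DE}
If $A$ has type $D_n$ with $n\geq4$, $E_6$, $E_7$ or $E_8$, then $\theta$ is induced by a unique element of $\Aut^*(A)$.
\end{theorem}

\begin{proof}
Every standard pair with label $3$ lies in a parabolic subgroup $D$ of type $D_4$. The map $\theta$ sends $\C(D)$ into the graph of a parabolic subgroup of type $D_4$. This is trivial for $n=4$, and follows from Lemmas \ref{claw} and \ref{noflip} for $n\geq5$. By Theorem \ref{Irmak}, the restriction is induced by a homeomorphism of $S_{1,3}$. So it preserves atoms and standard pairs with label $3$. Now apply Theorem \ref{spread}.
\end{proof}

\section{Edge-preserving Maps in Type $F_4$}

We begin with a lemma that will also be used for $H_4$.

\begin{lemma}\label{four}
Suppose $\Gamma$ is a path with four vertices. If no atom is sent to a vertex of rank three, then $\theta$ sends atoms to atoms and vertices of rank three to vertices of rank three.
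\end{lemma}

\begin{proof}
By Corollary \ref{ends}, ends go to ends, so atoms go to atoms. A vertex $T$ of rank three contains two adjacent atoms. By Lemma \ref{clique} no three atoms are pairwise adjacent. So $\theta(T)$ is not an atom.
\end{proof}

In the rest of this section $A$ has type $F_4$, with generators $s_1,s_2,s_3,s_4$ in order and $m_{23}=4$. The Petersen graph has the pairs in a set of five elements as vertices, with disjoint pairs adjacent. It is trivalent and has girth five. Sending a curve to the pair of punctures that it encloses is an edge-preserving map from $\C(S_{0,5})$ to the Petersen graph.

\begin{lemma}\label{petersen}
There is no edge-preserving map from the link of an atom to the Petersen graph.
\end{lemma}

\begin{proof}
By symmetry we may assume that the atom is $s_2$. Suppose that $h$ is such a map. Write $P_{12}=\langle s_1,s_2\rangle$, and similarly for the other tubes of $S$. Let $y=s_1s_2*s_3$ and $k=(s_3s_2s_3)^{-1}$. The elements $s_4,y,k$ commute with $s_2$, so they act on $\Lk(s_2)$. The frames $S$ and $s_1s_2s_1*S$ give two pentagons in this link:
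\[
\PP=(P_{12},\,s_4,\,P_{234},\,P_{23},\,P_{123}),\qquad
\PP'=(P_{12},\,s_4,\,\langle y,s_4\rangle,\,y,\,P_{123}).
\]
Suppose two pentagons share three consecutive vertices. Since the Petersen graph has girth five, their images under $h$ agree in both of the other two positions or in neither.

The pairs $\{y,s_4*y\}$ and $\{s_4,y*s_4\}$ are conjugate to $\{y,s_4\}$ in $\langle y,s_4\rangle$. So they lie in pentagons, and
\[
h(y)\neq h(s_4*y),\qquad h(s_4)\neq h(y*s_4).
\]
Comparing $\PP'$ with $s_4*\PP'$ gives $h(P_{123})\neq h(s_4*P_{123})$. Comparing $\PP$ with $s_4*\PP$ then gives
\begin{equation}\label{diag1}
h(P_{23})\neq h(s_4*P_{23}).
\end{equation}
Comparing $\PP'$ with $y*\PP'$ gives $h(P_{12})\neq h(y*P_{12})$. The center of $P_{123}$ is generated by
\[
s_3(s_2s_3s_2)(s_1s_2s_3s_2s_1)=k^{-1}y\,s_2s_1s_2^2s_1,
\]
so $y*P_{12}=k*P_{12}$. Comparing $\PP$ with $k*\PP$ now gives
\begin{equation}\label{diag2}
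h(s_4)\neq h(k*s_4).
\end{equation}

The center of $P_{234}$ is generated by $s_2k^{-1}s_4k^{-1}s_4$, so $s_4k^{-1}*s_4=k*s_4$. Hence the conjugates of $\PP$ by $1$, $s_4$, $k$ and $s_4k^{-1}$ show that each of $P_{23}$, $s_4*P_{23}$ is linked at $P_{234}$ to each of $s_4$, $k*s_4$. By this, (\ref{diag1}) and (\ref{diag2}), the vertex $h(P_{234})$ has four distinct neighbors. This is a contradiction.
\end{proof}

\begin{theorem}\label{F}
If $A$ has type $F_4$, then $\theta$ is induced by a unique element of $\Aut^*(A)$.
\end{theorem}

\begin{proof}
A vertex $T$ of rank three has type $B_3$, so its link is $\C(S_{0,5})$. By Lemma \ref{petersen} it is not the image of an atom. By Lemma \ref{four} and Theorem \ref{Irmak}, $\theta(T)$ has rank three, and $\C(T)\rightarrow\C(\theta(T))$ is induced by a homeomorphism $h_T$.

Call the punctures $0,\infty,p_1,p_2,p_3$. The vertices of type $A_2$ enclose $\{0,\infty\}$, those of type $B_2$ enclose some $\{p_i,\infty\}$, and the other curves are the atoms. Since atoms go to atoms, $h_T$ fixes $\infty$. Two atoms of a vertex of type $A_2$ form a standard pair exactly when they intersect twice. In a vertex of type $B_2$, the pairs that intersect twice are the sides of the squares, together with the diagonals whose two curves both enclose $0$.

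Let $Q$ be a vertex of type $B_2$, say $Q=\langle s_2,s_3\rangle$. The atoms enclosing $0$ are the conjugates of $s_3$ in $\langle s_1,s_2,s_3\rangle$, and they are the conjugates of $s_2$ in $\langle s_2,s_3,s_4\rangle$. So any two vertices of a square of $Q$ intersect twice in at least one of these two models. If $\theta(Q)$ had type $A_2$, its tessellation by triangles would contain four pairwise joined vertices, which it does not. Hence $\theta(Q)$ has type $B_2$.

It follows that each $h_T$ fixes $0$ as well, and so it preserves standard pairs and their labels. Every vertex of rank two lies in some $T$, and $\theta$ is injective on $\C(T)$. Now apply Theorem \ref{spread}.
\end{proof}

\section{Edge-preserving Maps in Types $H_3$ and $H_4$}

Until the last theorem, $A$ has type $H_3$, with generators $a,b,c$, where $m_{ab}=5$ and $m_{bc}=3$. No surface model is available, and we classify the pentagons directly. We call a vertex of rank two a \emph{$5$-vertex} or a \emph{$3$-vertex} according to its label. The \emph{angle} between two atoms is the angle between the mirrors of their images in $W$, and it is at most $90^\circ$. Let $\tau=2\cos(\pi/5)$.

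Specialize the Burau representation at $q=i$, so that $\delta=0$. The real span of $\alpha_a,i\alpha_b,\alpha_c$ is invariant. On it the form is $i$ times a real skew form $\omega$, whose kernel is spanned by $\alpha_a-\tau\alpha_c$. Each atom $x$ gives a nonzero vector $\pm u_x$ in the quotient plane. A vertex of rank two acts on this plane by the matrices (\ref{hecke}), in a basis formed by the vectors of a frame.

By Lemma \ref{clique}, two adjacent atoms can be ordered as a conjugate $(x,y)$ of $(a,c)$. Then
\begin{equation}\label{ratio}
u_x=\pm\tau u_y.
\end{equation}
So the order is unique. We call $x$ the \emph{tail} and $y$ the \emph{head}.

\begin{lemma}\label{pent}
Every pentagon of $\C(A)$ has the form $(x,y,T,w,T')$, where $x,y,w$ are atoms, $x$ is the tail and $y$ is the head. It is of one of two kinds.

(i) $T$ is a $3$-vertex, $T'$ is a $5$-vertex, and $\{x,w,y\}$ is a frame.

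(ii) $T$ and $T'$ are $5$-vertices, and $w$ makes the angle $72^\circ$ with $x$ and the angle $36^\circ$ with $y$.
\end{lemma}

\begin{proof}
By (\ref{ratio}), a cycle of atoms has even length, and the atoms along a path of atoms have parallel vectors. Distinct atoms in a vertex of rank two have independent vectors. So a pentagon has at least two vertices of rank two. Such vertices are never adjacent, so the pentagon has the stated form.

We may take the roots of $W$ to be the cyclic permutations of $(\pm2,0,0)$ and $(\pm\tau,\pm1,\pm\tau^{-1})$, with $x$ and $y$ mapping to the reflections in $(2,0,0)$ and $(0,2,0)$. Distinct reflections in the image of $T$ or of $T'$ do not commute, so the root of $w$ is not on a coordinate axis. Hence the roots of $x,w,y$ are independent, and the angles of $w$ with $x$ and $y$ are
\begin{equation}\label{angles}
(36^\circ,60^\circ),\qquad(72^\circ,36^\circ)\qquad\text{or}\qquad(60^\circ,72^\circ).
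\end{equation}
The second possibility is (ii). We show that the first gives (i) and that the third does not occur.

We return to the variable $q$. Let $\lambda,\lambda'\in\{1,\tau\}$ be the values of $2\cos(\pi/m)$ for $T,T'$. Let $d$ be the determinant of $v_y,v_w$ with respect to the vectors of a frame of $T$. Define $d'$ in the same way from $v_x,v_w$ and $T'$. Let $e$ be the determinant of $v_x,v_w,v_y$. It is divisible by $d$ and by $d'$, and it is nonzero at $q=1$. Put $G=d\bar d$, $G'=d'\bar d'$ and $E=e\bar e$. These are polynomials in $\delta$. Computing Gram determinants, we get
\begin{align*}
\delta^2-|\langle v_y,v_w\rangle|^2&=(\delta^2-\lambda^2)G,\\
\delta^2-|\langle v_x,v_w\rangle|^2&=(\delta^2-\lambda'^2)G',\\
\delta^2-|\langle v_y,v_w\rangle|^2-|\langle v_x,v_w\rangle|^2&=(\delta^2-1-\tau^2)E,
\end{align*}
where $|z|^2=z\bar z$. Therefore
\begin{equation}\label{gram}
\delta^2=(\delta^2-\lambda^2)G+(\delta^2-\lambda'^2)G'-(\delta^2-1-\tau^2)E.
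\end{equation}
The numbers $G(0)$ and $G'(0)$ are squares of the determinants discussed after (\ref{hecke}), so they are at least $1$. By (\ref{gram}), a common factor of $G$ and $G'$ divides $\delta^2$. Hence $G$ and $G'$ are coprime, and $GG'$ divides $E\neq0$. Comparing degrees in (\ref{gram}), we see that $G$ or $G'$ is constant. Also, (\ref{ratio}) gives
\[
\lambda'^2G'(0)=\tau^2\lambda^2G(0).
\]
At $\delta=2$, each of $G,G'$ equals $1$ if the corresponding angle is $36^\circ$ or $60^\circ$, and equals $\tau^2$ if it is $72^\circ$.

In the first case of (\ref{angles}) we have $G'(0)=G(0)$ and $G'(2)=G(2)=1$. Since one of the polynomials is constant, $G'(0)=G(0)=1$. So $\{x,w\}$ and $\{w,y\}$ are standard pairs, and Lemma \ref{frame} gives (i).

In the third case we have $G'(0)=\tau^4G(0)$, $G'(2)=1$ and $G(2)=\tau^2$. If $G'$ is constant, then $G(0)<1$, which is false. If $G$ is constant, then $G'(0)=\tau^6$. This is also false, since $T'$ is a $3$-vertex and so $G'(0)$ is an integer.
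\end{proof}

\begin{lemma}\label{five}
A vertex of $\C(A)$ has five neighbors that are pairwise linked at it if and only if it is a $5$-vertex.
\end{lemma}

\begin{proof}
Let $Q=\langle a,b\rangle$. The five tubes of $S$ form a pentagon that links $a$ and $b$ at $Q$. The pentagon $(a,\,c,\,b^{-1}c^{-1}*Q,\,b^{-1}*a,\,Q)$ links $a$ and $b^{-1}*a$. The group $Q$ acts transitively on the sides of its polygons, and also on their diagonals. So the five vertices of a polygon are pairwise linked.

For the converse we use Lemma \ref{pent}. Atoms linked at a $3$-vertex have different images in $W$, so at most three are pairwise linked. Two vertices linked at an atom are not both atoms and are not both $3$-vertices. If both are $5$-vertices, they have different images in $W$. A reflection lies in only two parabolic subgroups of $W$ of order ten. So at most four vertices are pairwise linked at an atom.
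\end{proof}

\begin{theorem}\label{H3}
If $A$ has type $H_3$, then $\theta$ is induced by a unique element of $\Aut^*(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{five}, $5$-vertices go to $5$-vertices. Every atom is adjacent to a $5$-vertex, so atoms go to atoms. A $3$-vertex $T$ lies in the pentagon of tubes of a frame, so $\theta(T)$ has rank two by Lemma \ref{pent}.

Suppose that $\theta(T)$ is a $5$-vertex. We may assume that $T=\langle b,c\rangle$. The pentagons of $S$ and $c*S$ have images of kind (ii), and both images contain the edge $\{\theta(a),\theta(c)\}$. So $\theta(c)$ makes the same angle with $\theta(b)$ as with $\theta(c*b)$. This angle is $36^\circ$ if $\theta(c)$ is the head and $72^\circ$ if it is the tail. Conjugation by $cb$ rotates the triangle $\{b,c,c*b\}$, so the same argument applies at its other two vertices. We obtain three distinct mirrors of a regular pentagon with all three angles equal, which is impossible.

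So the pentagon of every frame has an image of kind (i), and the type of each of its vertices is preserved. Now apply Theorem \ref{spread}.
\end{proof}

\begin{lemma}\label{nomap}
There is no edge-preserving map from $\C(A)$ to $\C(S_{0,5})$, and there is none from $\C(S_{0,5})$ to $\C(A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{five}, $\C(A)$ has no edge-preserving map to the Petersen graph. This proves the first statement.

Suppose that $f:\C(S_{0,5})\rightarrow\C(A)$ is edge-preserving. In $\C(S_{0,5})$ we use only the standard pentagons, whose curves enclose the five arcs of a circle through the punctures. Any two curves that intersect twice lie in such a pentagon. Let $H_v$ be the half twist about a curve $v$. It fixes $v$ and the neighbors of $v$. If $u,v$ intersect twice, then $H_uH_vH_u=H_vH_uH_v$ and $H_u(v)=H_v^{-1}(u)$. Also, the curves that intersect $u$ twice and are disjoint from the common neighbor of $u,v$ are the curves $H_u^k(v)$, and consecutive ones intersect twice.

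We write a pentagon as $\PP=(x,y,T,w,T')$ in such a way that its image is named as in Lemma \ref{pent}, and we give it the kind of its image. The pentagons $H_y^k\PP$ contain $x,y,T$, so they have the same kind as $\PP$. The pentagons $H_w^k\PP$ contain $T,w,T'$, so they too have the same kind as $\PP$. This gives two rules.

\begin{enumerate}
\item[(R1)] If $\PP$ has kind (i), and a neighbor $v$ of $T'$ intersects $w$ twice, then $\{f(w),f(v)\}$ is a standard pair.
\item[(R2)] If $\PP$ has kind (ii), and a neighbor $v$ of $T$ intersects $y$ twice, then the angle between $f(y)$ and $f(v)$ is $36^\circ$.
\end{enumerate}

Put $w_k=H_x^k(w)$.

Claim 1: $\PP$ and $H_x\PP$ have different kinds.

Proof of Claim 1: The curves $T$ and $H_x(T)$ lie in a common pentagon, so their images are not both $3$-vertices. Suppose that $\PP$ and $H_x\PP$ both have kind (ii). Then $f(x)$ makes the angle $72^\circ$ with both $f(w)$ and $f(w_1)$. These two atoms are linked at $f(T')$, so their mirrors differ, and the angle between them is $36^\circ$. The pentagon $H_w^{-1}\PP$ passes through $T,w,T',w_1$. It has kind (ii), and by this angle its head is $f(w_1)$. Applying (R2) to it, we find that $f(w_1)$ makes the angle $36^\circ$ with $f(x)$. This is a contradiction.

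Claim 2: If $\PP$ has kind (i), then $f(w_2)=f(w)$.

Proof of Claim 2: By Claim 1, $H_x^2\PP$ has kind (i). By (R1), each of $f(w),f(w_2)$ is joined to both $f(x)$ and $f(w_1)$ in the tessellation of $f(T')$. We have $f(x)\neq f(w_1)$, and this tessellation has no cycle of length four.

By Claim 1 we may now fix $\PP$ of kind (i). All pentagons in its $\langle H_y,H_w\rangle$-orbit have kind (i), so $f$ maps the triangles of the Farey graph on $\Lk(T)$ to triangles of the tessellation of $f(T)$. Hence, for $v\in\{y,w\}$, each of $f(H_v\PP)$ and $f(H_v^{-1}\PP)$ is the conjugate of $f(\PP)$ by $f(v)$ or by $f(v)^{-1}$. For $v=w$ this uses (R1) and Lemma \ref{twist}. The same holds for every pentagon in the orbit. Define signs $\eps,\eta$ by
\[
f(H_y\PP)=f(y)^{\eps}*f(\PP),\qquad f(H_w\PP)=f(w)^{\eta}*f(\PP).
\]
Let $D=f(y)f(w)f(y)$. Going around the triangle $\{w,y,H_y(w)\}$, exactly as in Claim 2 of Theorem \ref{spread}, gives $f(H_yH_wH_y\PP)=D^{\eps}*f(\PP)$. Going around $\{y,w,H_w(y)\}$ gives $f(H_wH_yH_w\PP)=D^{\eta}*f(\PP)$. Since $D^2$ is not central in $A$, we get $\eps=\eta$.

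We compute $f(w_1)$ in two ways. First, $H_w^{-1}(y)=H_y(w)$ has image $f(y)^\eps*f(w)=f(w)^{-\eps}*f(y)$. So $w_1=H_w^{-1}(x)$ has image $f(w)^{-\eps}*f(x)$. Second, Claim 2 applied to $H_y^{-1}\PP$ shows that $H_{w_2}(y)=H_y^{-1}(w_2)$ has the same image as $H_y^{-1}(w)=H_w(y)$. This image is $f(w)^\eta*f(y)$, and $f(w_2)=f(w)$. Working in the pentagon $H_x^2\PP$, we conclude that $w_1=H_{w_2}(x)$ has image $f(w)^{\eta}*f(x)$. Hence $\eta=-\eps$, a contradiction.
\end{proof}

\begin{theorem}\label{H4}
If $A$ has type $H_4$, then $\theta$ is induced by a unique element of $\Aut^*(A)$.
\end{theorem}

\begin{proof}
The vertices of rank three have type $H_3$ or $A_3$. All atoms are conjugate, so each lies in vertices of both types. Suppose that an atom $x$ is sent to a vertex $K$ of rank three. Choose a vertex $T$ of rank three that contains $x$ and whose type differs from that of $K$. By Corollary \ref{ends}, $\theta(T)$ is an end. It is adjacent to $K$, so it is an atom. We obtain an edge-preserving map
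\[
\C(T)=\Lk(T)\longrightarrow\Lk(\theta(T))\cong\Lk(x)\longrightarrow\Lk(K)=\C(K),
\]
contrary to Lemma \ref{nomap}.

By Lemmas \ref{four} and \ref{nomap}, $\theta$ sends atoms to atoms, and it sends each vertex $T$ of type $H_3$ to a vertex of type $H_3$. By Theorem \ref{H3}, the restriction $\C(T)\rightarrow\C(\theta(T))$ preserves standard pairs and their labels. Every standard pair with label $3$ or $5$ lies in such a vertex $T$. Now apply Theorem \ref{spread}.
\end{proof}

Theorems \ref{DE}, \ref{F}, \ref{H3} and \ref{H4} prove Theorem \ref{A}. In types $A_n$ and $B_n$, Theorem \ref{B} follows from Theorem \ref{Irmak}. In the other types, Theorem \ref{A} gives $\Aut(\C(A))=\Aut^*(A)$. The inversion negates length and commutes with the symmetries of $\Gamma$. A nontrivial symmetry is inner only when it is conjugation by $\Delta$ \cite{BS}, and among these types this happens exactly for $E_6$ and for $D_n$ with $n$ odd. This gives the groups listed in Theorem \ref{B}.

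\end{document}
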